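\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{An Elementary Bound for the Variance of\\ Squarefull Numbers in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show by a short counting argument that the number of squarefull numbers in $(x, x + 2\sqrt{x} H + H^2]$, with $X \le x \le 2X$, has variance $O(H^{4/3})$ whenever $1 \le H \le X^{1/2}$. This contains Chan's bound $O_\epsilon(H^{16/11 + \epsilon})$.
\end{abstract}

\section{Introduction and Main Results}

A positive integer is called {\it squarefull} if it is divisible by the square of each of its prime factors. Such an integer has exactly one representation $a^2 b^3$ with $b$ squarefree, so the counting function of the squarefull numbers is
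\begin{equation} \label{squarefull}
Q(x) = \sum_{a^2 b^3 \le x} \mu^2(b),
\end{equation}
with $\mu$ the M\"{o}bius function. By a theorem of Bateman and Grosswald \cite{BG},
\begin{equation} \label{fullcount}
Q(x) = \frac{\zeta(3/2)}{\zeta(3)} x^{1/2} + \frac{\zeta(2/3)}{\zeta(2)} x^{1/3} + o(x^{1/6}).
\end{equation}
In short intervals, one therefore expects
\begin{equation} \label{shortcount}
Q \bigl( x + x^{1/2 + \theta} \bigr) - Q(x) \sim \frac{\zeta(3/2)}{2 \zeta(3)} x^\theta
\end{equation}
for every $0 < \theta < 1/2$. Trifonov \cite{T} established this for $19/154 < \theta < 1/2$.

\bigskip

Following the work of Gorodetsky, Matom\"{a}ki, Radziwi\l{}\l{} and Rodgers \cite{GMRR} on squarefree numbers, Chan \cite{C1} treated shorter intervals on average. Put $y = 2 \sqrt{x} H + H^2$, so that $\sqrt{x + y} = \sqrt{x} + H$, and let
\[
\mathcal{V}(X, H) := \frac{1}{X} \int_{X}^{2X} \Big| Q(x + y) - Q(x) - \frac{\zeta(3/2)}{\zeta(3)} H \Big|^2 dx.
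\]
The main theorem of \cite{C1} states that, for $\epsilon > 0$ and $X > 1$,
\begin{equation} \label{chan}
\mathcal{V}(X, H) \ll_\epsilon H^{16/11 + \epsilon} \; \; \text{ when } \; \; X^{3 \epsilon} \le H \le X^{1/2 - \epsilon}.
\end{equation}
Its proof uses Fourier expansions, smooth weights, oscillatory integrals, gaps between fractions, the Erd\H{o}s-Tur\'{a}n and Kusmin-Landau inequalities, and the theorems of Bateman-Grosswald and Trifonov. In the sequel \cite{C2}, Chan added large values of Dirichlet polynomials and estimates for $\zeta(s)$, and found an asymptotic formula of order $H^{2/3}$ when $X^\epsilon \le H \le X^{189/1046 - 2\epsilon}$. He also remarked there that this method could improve \eqref{chan} to a bound such as $H^{4/3 + \epsilon}$. We prove the following using only gaps between fractions.

\begin{thm} \label{thm1}
For $X \ge 1$ and $1 \le H \le X^{1/2}$, we have
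\[
\mathcal{V}(X, H) \ll H^{4/3}
\]
with an absolute implied constant.
\end{thm}

Since $4/3 < 16/11$, this gives \eqref{chan} in its whole range. By Chebyshev's inequality, it also gives the next statement, which has $2/3$ in place of the exponent $8/11$ in \cite[Corollary 1]{C1}.

\begin{cor} \label{cor1}
Let $\epsilon > 0$ and $1 \le H \le X^{1/2}$. For all $x \in [X, 2X]$ outside a set of measure $O(X / H^{2\epsilon})$,
\[
Q(x + y) - Q(x) = \frac{\zeta(3/2)}{\zeta(3)} H + O(H^{2/3 + \epsilon}).
\]
\end{cor}

The proof of Theorem \ref{thm1} allows $\sqrt{x+y} - \sqrt{x}$ to vary with $x$, and so we recover \cite[Corollary 2]{C1} as well.

\begin{cor} \label{cor2}
Fix $0 < \theta < 1/2$. As $X \to \infty$, formula \eqref{shortcount} holds for all $x \in [X, 2X]$ outside a set of measure $o(X)$.
\end{cor}

No exponent below $4/3$ is valid throughout the range of Theorem \ref{thm1}. Indeed, for large $X$ and $X^{1/3} \le H \le X^{1/2}$, the second term of \eqref{fullcount} shows that $\mathcal{V}(X, H) \gg H^2 / X^{1/3}$, and this equals $H^{4/3}$ at $H = X^{1/2}$.

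\bigskip

The idea of the proof is that no cancellation between different $b$ is needed. For fixed $b$, the square roots $a b^{3/2}$ form an arithmetic progression, so they can be counted in any interval with an error of at most $1$. This is good enough for $b \le H^{2/3}$. The remaining $b$ are expected to supply only $O(H^{2/3})$ squarefull numbers in total, so an upper bound for their contribution suffices. It is provided by the following proposition.

\begin{prop} \label{prop1}
For $B \ge 1$ and $1 \le H \le X^{1/2}$, let
\[
R_B(x) := \# \bigl\{ (a, b) : B < b \le 2B, \; \sqrt{x} < a b^{3/2} \le \sqrt{x} + H \bigr\}.
\]
Then
\[
\frac{1}{X} \int_{X}^{2X} R_B(x)^2 \, dx \ll \frac{H \log 2B}{B^{1/2}} + \frac{H^2}{B}.
\]
\end{prop}

The ingredients are known. Proposition \ref{prop1} rests on a spacing lemma of Fouvry and Iwaniec \cite{FI}, which we prove in full. Chan \cite{C1, C2}, who credits Heath-Brown for the inspiration, uses a similar count for the frequencies $n / b^{3/2}$ in his Fourier expansion. A cut near $b = H^{2/3}$ appears in the conditional part of \cite{C1} and in \cite{C2}, following the method of \cite{GMRR}. Our contribution is to apply the count to the numbers $a b^{3/2}$ themselves, and for large $b$ rather than small $b$. This removes the need for all the analytic tools listed above.

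\bigskip

Section 2 contains the spacing lemma. We deduce Proposition \ref{prop1} in Section 3, Theorem \ref{thm1} in Section 4, and Corollary \ref{cor2} in Section 5.

\bigskip

{\bf Notation.} The letters $a$, $b$, $d$, $g$, with or without subscripts, denote positive integers. Both $F \ll G$ and $F = O(G)$ mean that $|F| \le C G$ for a constant $C$, which is absolute unless a subscript indicates otherwise. We write $\| f \|_2 := \bigl( \frac{1}{X} \int_X^{2X} |f(x)|^2 dx \bigr)^{1/2}$.

\section{A lemma on gaps between fractions}

The following is a slight variant of a special case of \cite[Lemma 1]{FI}, and the box-principle argument is due to its authors. We keep the logarithm independent of $A$ in order to cover small $H$.

\begin{lem} \label{lem1}
Let $A, \Delta > 0$ and $B \ge 1$. The number of quadruples $(a_1, a_2, b_1, b_2)$ with
\[
a_1, a_2 \le A, \; \; \; B < b_1, b_2 \le 2B \; \; \text{ and } \; \; \Big| \frac{a_1}{a_2} - \Bigl( \frac{b_2}{b_1} \Bigr)^{3/2} \Big| \le \Delta
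\]
is $O(A B \log 2B + \Delta A^2 B^2)$.
\end{lem}

Proof: Fix $d = \gcd(a_1, a_2)$ and $g = \gcd(b_1, b_2)$, and put $U = A/d$ and $V = 2B/g$. The quadruple is then determined by $r = a_1 / a_2$ and $s = (b_2 / b_1)^{3/2}$.

In lowest terms, $r$ has numerator and denominator at most $U$. Hence $r$ takes at most $U^2$ values, and these are at least $U^{-2}$ apart. Likewise, $b_2 / b_1$ takes at most $V^2$ values, at least $V^{-2}$ apart. The same is true of $s$, because $b_2 / b_1 > 1/2$ and the derivative of $u^{3/2}$ exceeds $1$ for $u \ge 1/2$. Choosing either $r$ or $s$ first, we see that the number of pairs with $|r - s| \le \Delta$ is at most
\[
\min \bigl( U^2 (1 + 2 \Delta V^2), \, V^2 (1 + 2 \Delta U^2) \bigr) = \min(U, V)^2 + \frac{8 \Delta A^2 B^2}{d^2 g^2}.
\]
The last term sums over $d$ and $g$ to $O(\Delta A^2 B^2)$. For the other term,
\[
\sum_{d \ge 1} \min \Bigl( \frac{A}{d}, V \Bigr)^2 \le \int_0^\infty \min \Bigl( \frac{A}{u}, V \Bigr)^2 du = 2 A V = \frac{4 A B}{g},
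\]
and the sum of this over $g \le 2B$ is $O(A B \log 2B)$. \hfill $\square$

\section{Proof of Proposition \ref{prop1}}

Put $T = \sqrt{X}$. The substitution $x = t^2$ gives
\[
\| R_B \|_2^2 \le \frac{3}{T} \int_{T}^{\sqrt{2} T} R_B(t^2)^2 \, dt.
\]
The integrand counts the quadruples $(a_1, a_2, b_1, b_2)$ with $B < b_1, b_2 \le 2B$ for which $a_1 b_1^{3/2}$ and $a_2 b_2^{3/2}$ both lie in $(t, t + H]$. Each quadruple is counted on a set of $t$ of measure at most $H$. If it is counted at all, then, as $H \le T$,
\[
T < a_1 b_1^{3/2}, \, a_2 b_2^{3/2} \le 3T \; \; \text{ and } \; \; \big| a_1 b_1^{3/2} - a_2 b_2^{3/2} \big| \le H.
\]
We divide the last inequality by $a_2 b_1^{3/2}$, which exceeds $a_2 (b_2 / 2)^{3/2} > T/3$. This shows that the quadruple satisfies the conditions of Lemma \ref{lem1} with $A = 3T / B^{3/2}$ and $\Delta = 3H / T$. Therefore
\[
\| R_B \|_2^2 \ll \frac{H}{T} \Bigl( \frac{T \log 2B}{B^{1/2}} + \frac{H}{T} \cdot \frac{T^2}{B} \Bigr) = \frac{H \log 2B}{B^{1/2}} + \frac{H^2}{B},
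\]
as required. \hfill $\square$

\section{Proof of Theorem \ref{thm1}}

Let $N_b(x)$ be the number of $a$ with $\sqrt{x} < a b^{3/2} \le \sqrt{x} + H$. It counts the integers in an interval of length $H / b^{3/2}$, so
\begin{equation} \label{trivial}
\Big| N_b(x) - \frac{H}{b^{3/2}} \Big| \le 1.
\end{equation}
Since $\sum_b \mu^2(b) b^{-3/2} = \prod_p (1 + p^{-3/2}) = \zeta(3/2) / \zeta(3)$, formula \eqref{squarefull} gives
\[
Q(x + y) - Q(x) - \frac{\zeta(3/2)}{\zeta(3)} H = \sum_{b \ge 1} \mu^2(b) \Bigl( N_b(x) - \frac{H}{b^{3/2}} \Bigr).
\]
Put $Z = H^{2/3} \ge 1$. Using \eqref{trivial} for $b \le Z$ and the triangle inequality for $b > Z$, we get
\begin{equation} \label{pointwise}
\Big| Q(x + y) - Q(x) - \frac{\zeta(3/2)}{\zeta(3)} H \Big| \le Z + \sum_{b > Z} \frac{H}{b^{3/2}} + \sum_{b > Z} N_b(x) =: F(x).
\end{equation}
The first two terms of $F(x)$ are $O(Z + H / Z^{1/2}) = O(H^{2/3})$. The third is the sum of $R_B(x)$ over $B = 2^j Z$ with $j = 0, 1, 2, \ldots$. For such $B$, Proposition \ref{prop1} and the bound $\log 2B \ll B^{1/4}$ yield
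\[
\| R_B \|_2^2 \ll \frac{H}{B^{1/4}} + \frac{H^2}{B} \ll 2^{-j/4} H^{4/3}.
\]
Hence, by Minkowski's inequality,
\begin{equation} \label{Fnorm}
\| F \|_2 \ll H^{2/3} + \sum_{j \ge 0} 2^{-j/8} H^{2/3} \ll H^{2/3}.
\end{equation}
As $\mathcal{V}(X, H) \le \| F \|_2^2$ by \eqref{pointwise}, the theorem follows. \hfill $\square$

\section{Proof of Corollary \ref{cor2}}

Take $H = X^\theta$ and let $F$ be as in \eqref{pointwise}. For $x \in [X, 2X]$, put $h = \sqrt{x + x^{1/2 + \theta}} - \sqrt{x}$. Then $0 < h \le x^\theta / 2 \le H$ and $h \sim x^\theta / 2$. The derivation of \eqref{pointwise} remains valid with $h$ in place of $H$ and the same $Z$, and this change does not increase its right-hand side. Thus
\[
\Big| Q \bigl( x + x^{1/2 + \theta} \bigr) - Q(x) - \frac{\zeta(3/2)}{\zeta(3)} h \Big| \le F(x).
\]
By \eqref{Fnorm} and Chebyshev's inequality, $F(x) \le H^{5/6} = o(x^\theta)$ outside a set of measure $O(X / H^{1/3}) = o(X)$. \hfill $\square$

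\end{document}
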